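\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\arraystretch}{1.25}

\begin{document}

\title[Samart's Mahler measure formulas]{A short proof of Samart's formulas for three-variable Mahler measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Samart evaluated eight Mahler measures, drawn from three one-parameter families of Laurent polynomials, in terms of $L$-values of weight $3$ newforms and quadratic characters. We derive all eight formulas from one function, a difference of two Epstein zeta functions. At $s=1$ it determines the parameter of the polynomial, at $s=2$ it determines the Mahler measure, and its symmetry under $s\mapsto 1-s$ turns both into derivatives of $L$-functions. The proof needs no table of class invariants or lattice sums and no numerical approximation.
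\end{abstract}

\maketitle

\section{Introduction}

For a nonzero Laurent polynomial $P$ in $n$ variables, the Mahler measure $m(P)$ is the mean value of $\log|P|$ on the torus $|X_1|=\cdots=|X_n|=1$. Write $\chi_D$ for the Kronecker symbol $\left(\frac{D}{\cdot}\right)$. The connection between Mahler measures and $L$-functions goes back to Smyth's formula $m(1+x+y)=L'(\chi_{-3},-1)$ \cite{Smyth}. Boyd \cite{Boyd} conjectured many analogues for elliptic curves, and Rodriguez Villegas \cite{RV} proved a number of them by parametrizing a family of polynomials by a modular function and specializing to points with complex multiplication (CM). Bertin \cite{Bertin} carried this method over to $K3$ surfaces, where newforms of weight $3$ appear.

Building on her work, Rogers \cite{Rogers} studied the functions
\begin{align*}
f_2(k)&:=2m\left((x+x^{-1})(y+y^{-1})(z+z^{-1})+k^{1/2}\right),\\
f_3(k)&:=m\left((x+x^{-1})^2(y+y^{-1})^2(1+z)^3z^{-2}-k\right),\\
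f_4(k)&:=4m\left(x^4+y^4+z^4+1+k^{1/4}xyz\right)
\end{align*}
and found their $q$-expansions. Let $q=e^{2\pi i\tau}$ and $\eta_a=\eta(a\tau)=q^{a/24}\prod_{n\ge1}(1-q^{an})$. For $0<q<1$ put
\[
G(q)=-\log q+240\sum_{r\ge1}r^2\log(1-q^r).
\]

\begin{proposition}[{Rogers \cite[Thm.~2.3]{Rogers}}]\label{P:Rogers}
Let $w=\eta_1^4\eta_4^8/\eta_2^{12}$ and
\[
s_2=\frac{\eta_2^{48}}{\eta_1^{24}\eta_4^{24}},\qquad
s_3=\left(27\frac{\eta_3^6}{\eta_1^6}+\frac{\eta_1^6}{\eta_3^6}\right)^2,\qquad
s_4=\frac{\eta_2^{24}}{\eta_1^{24}}\left(16w+w^{-1}\right)^4.
\]
If $j\in\{2,3,4\}$, $N=6-j$, and $q>0$ is sufficiently small, then
\begin{equation}\label{E:Rogers}
f_j(s_j)=\frac{NG(q^N)-G(q)}{N^2-1}.
\end{equation}
\end{proposition}

\noindent(For $j=2$ Rogers writes the right side as $-\frac{2}{15}G(q)-\frac1{15}G(-q)+\frac35G(q^2)$. We have applied his relation $G(q)+G(-q)=9G(q^2)-4G(q^4)$.)

Starting from this proposition, Samart proved the following theorem. Our purpose is to give a simpler proof from the same starting point.

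\begin{theorem}[Samart \cite{Samart}]\label{T:Main}
We have
{\small
\begin{align*}
f_2(64)&=\frac{128}{\pi^3}L(h,3)=8L'(h,0),\\
f_2(256)&=\frac{64\sqrt{3}}{\pi^3}L(g_{48},3)+\frac{16}{3\pi}L(\chi_{-4},2)=\frac{4}{3}\bigl(L'(g_{48},0)+2L'(\chi_{-4},-1)\bigr),\\
f_3(216)&=\frac{45\sqrt{6}}{\pi^3}L(g_{24}^{(1)},3)+\frac{45\sqrt{3}}{16\pi}L(\chi_{-3},2)=\frac{15}{4}\bigl(L'(g_{24}^{(1)},0)+L'(\chi_{-3},-1)\bigr),\\
f_3(1458)&=\frac{405\sqrt{3}}{4\pi^3}L(g,3)+\frac{15}{2\pi}L(\chi_{-4},2)=\frac{15}{8}\bigl(9L'(g,0)+2L'(\chi_{-4},-1)\bigr),\\
f_4(648)&=\frac{160}{\pi^3}L(h,3)+\frac{5}{\pi}L(\chi_{-4},2)=\frac{5}{2}\bigl(4L'(h,0)+L'(\chi_{-4},-1)\bigr),\\
f_4(2304)&=\frac{80\sqrt{6}}{\pi^3}L(g_{24}^{(2)},3)+\frac{5\sqrt{3}}{\pi}L(\chi_{-3},2)=\frac{20}{3}\bigl(L'(g_{24}^{(2)},0)+L'(\chi_{-3},-1)\bigr),\\
f_4(20736)&=\frac{80\sqrt{10}}{\pi^3}L(g_{40},3)+\frac{32\sqrt{2}}{5\pi}L(\chi_{-8},2)=\frac{4}{5}\bigl(5L'(g_{40},0)+2L'(\chi_{-8},-1)\bigr),\\
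f_4(614656)&=\frac{800\sqrt{2}}{3\pi^3}L(f,3)+\frac{10\sqrt{3}}{\pi}L(\chi_{-3},2)=\frac{40}{3}\bigl(5L'(f,0)+L'(\chi_{-3},-1)\bigr),
\end{align*}}%
where
\[
f=\eta_1^2\eta_2\eta_4\eta_8^2,\qquad g=\eta_2^3\eta_6^3,\qquad h=\eta_4^6,\qquad
g_{48}=\frac{\eta_4^9\eta_{12}^9}{\eta_2^3\eta_6^3\eta_8^3\eta_{24}^3},
\]
and
\begin{align*}
g_{24}^{(1)}&=q+2q^2-3q^3+4q^4-2q^5-6q^6-10q^7+8q^8+9q^9-4q^{10}+\cdots,\\
g_{24}^{(2)}&=q-2q^2+3q^3+4q^4+2q^5-6q^6-10q^7-8q^8+9q^9-4q^{10}-\cdots,\\
g_{40}&=q-2q^2+4q^4+5q^5+6q^7-8q^8+9q^9-10q^{10}-18q^{11}-6q^{13}-\cdots.
\end{align*}
\end{theorem}

As in \cite{Samart}, the last three series are the CM newforms $\sum_{\mathfrak a}\psi(\mathfrak a)q^{\mathrm{N}\mathfrak a}$ of the fields $\Q(\sqrt{-6})$, $\Q(\sqrt{-6})$ and $\Q(\sqrt{-10})$, which have class number two. The Hecke character $\psi$ sends a principal ideal $(\lambda)$ to $\lambda^2$, and sends the prime above $2$ to $2$, $-2$ and $-2$, respectively.

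Samart's proof converts \eqref{E:Rogers} into an Eisenstein--Kronecker series by a Fourier analysis of sums of trilogarithms. It then takes the values of $s_j$ at CM points from Weber's table of class invariants, identifies the resulting lattice sums with the help of the tables of Glasser and Zucker, and finds the signs of the functional equations numerically. Later work has gone mainly towards greater generality. Fei \cite{Fei} applies the same Fourier computation to $23$ families, He and Ye \cite{HY} prove Samart's further conjectures on $f_3$ from a general formula at CM points, and Zheng \cite{Zheng} treats further values of $f_4$, with the parameter certified in a separate computer-assisted step.

Our main observation is that the parameter and the Mahler measure need not be computed separately. Let $Z(t,s)$ be the completed Epstein zeta function of the lattice $\Z+it\Z$, and let $\Lambda(t,s)=Z(Nt,s)-Z(t,s)$. We shall see that, for $\tau=it$ in the relevant range,
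\[
s_j=4N^{6/(N-1)}\cosh^2\frac{6\Lambda(t,1)}{N-1},\qquad
f_j(s_j)=\frac{60}{\pi(N^2-1)}\left(\frac1t+\frac{\partial}{\partial t}\right)\Lambda(t,2).
\]
At each of our CM points, $\Lambda$ is essentially a product of two Dirichlet $L$-functions (or zero), and $\partial\Lambda/\partial t$ is the $L$-function of a cusp form of weight $3$. The factorization that gives the Dirichlet term of the theorem therefore gives the value of $k$ as well. Moreover, the functional equations of the cusp forms, with their signs, are the $t$-derivative of $Z(t,s)=Z(t,1-s)$. What remains is to identify some theta series, which can be done by hand in a few lines.

The tools are classical. The expansion of $Z$ used below is that of Chowla and Selberg \cite{SC}. The idea of evaluating eta quotients by factoring Epstein zeta functions at $s=1$ is Kronecker's; see \cite{Siegel,BCZ}. Guillera and Rogers \cite{GR} related Epstein zeta values at $s=2$ to companions of Ramanujan's series for $1/\pi$, and in that setting $\Lambda(t,2)$ and its $q$-expansion occur in the work of Cohen, Sun and Zhou \cite{CSZ}. The choice of CM points is Samart's, and the theta series identities that we need appear in \cite{Samart}, explicitly or implicitly. We prove them afresh and use no result of that paper.

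\section{Proof of The Main Theorem}

For $F=\sum_{n\ge0}a_nq^n$ we write $L(F,s)$ for the continuation of $\sum_{n\ge1}a_nn^{-s}$. For positive integers $a,b,N,M$ put
\begin{gather*}
\theta_{a,b}=\frac12\sum_{m,n\in\Z}q^{am^2+bn^2},\qquad
\phi_{a,b}=\frac12\sum_{m,n\in\Z}(am^2-bn^2)q^{am^2+bn^2},\\
\Theta_{N,M}=\theta_{1,NM}-\theta_{N,M},\qquad
\Phi_{N,M}=\phi_{1,NM}-\phi_{N,M}.
\end{gather*}
Thus $\phi_{b,a}=-\phi_{a,b}$, $\Theta_{M,N}=\Theta_{N,M}$ and $\Theta_{N,1}=0$. The eight formulas are instances of the following one.

\begin{proposition}\label{P:general}
Let $(j,N,c,k_j)$ be one of $(2,4,16,64)$, $(3,3,27,128)$, $(4,2,64,256)$, so that $c=N^{6/(N-1)}$. For a positive integer $M$, set
\[
v=\exp\left(\frac{12}{N-1}L'(\Theta_{N,M},0)\right),\qquad k=c\,(v+2+v^{-1}).
\]
If $k\ge k_j$, then
\[
f_j(k)=\frac{60}{M(N^2-1)}\bigl(L'(\Phi_{N,M},0)-L'(\Theta_{N,M},-1)\bigr).
\]
\end{proposition}

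To prove it, let $\D=t\,\partial/\partial t$, and for $t>0$ and $\Re s>1$ define
\[
Z(t,s)=\frac{\Gamma(s)}{2\pi^{s}}\sum_{(m,n)\ne(0,0)}\left(\frac{m^2}{t}+n^2t\right)^{-s}.
\]

\begin{lemma}\label{L:Z}
The functions $Z$ and $\D Z$ are meromorphic in $s\in\mathbb{C}$ and invariant under $s\mapsto1-s$. For $\tau=it$,
\begin{align}
\lim_{s\to1}\bigl(Z(Nt,s)-Z(t,s)\bigr)&=2\log\frac{\eta_1}{N^{1/4}\eta_N},\label{E:s1}\\
(1+\D)Z(t,2)&=\frac{\pi t}{60}\,G(q).\label{E:s2}
\end{align}
\end{lemma}

\begin{proof}
Let $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)=\xi(1-s)$ and $K_\nu(x)=\frac12\int_0^\infty e^{-x(u+1/u)/2}u^{\nu-1}\,du$. The Chowla--Selberg expansion is
\begin{equation}\label{E:CS}
Z(t,s)=\xi(2s)t^s+\xi(2-2s)t^{1-s}+4\sqrt t\sum_{n,r\ge1}\left(\frac rn\right)^{s-\frac12}K_{s-\frac12}(2\pi nrt).
\end{equation}
To obtain it, write the $(m,n)$-term of $Z$ as $\frac12\int_0^\infty e^{-\pi u(m^2/t+n^2t)}u^{s-1}\,du$, and for $n\ne0$ apply Poisson's formula $\sum_{m}e^{-\pi um^2/t}=\sqrt{t/u}\,\sum_{r}e^{-\pi r^2t/u}$. The three parts of \eqref{E:CS} come from $n=0$, from $r=0$, and from $nr\neq0$. The double series and its $t$-derivative converge locally uniformly for all $s$ and all $t>0$. Since $K_\nu=K_{-\nu}$, the first assertion follows.

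At $s=1$ we have $K_{1/2}(x)=\sqrt{\pi/(2x)}\,e^{-x}$, so the first and third parts of \eqref{E:CS} add up to
\[
\frac{\pi t}{6}+2\sum_{n,r\ge1}\frac{q^{nr}}{n}=-2\log\eta_1.
\]
As $\xi$ has residue $-1$ at $0$, the second part contributes $-\frac12\log N$ to the limit in \eqref{E:s1}. This proves \eqref{E:s1}. At $s=2$ we have $K_{3/2}(x)=(1+1/x)K_{1/2}(x)$, so
\[
tZ(t,2)=\frac{\pi^2t^3}{90}+\xi(3)+\frac1\pi\sum_{n,r\ge1}\frac{1+2\pi nrt}{n^3}\,e^{-2\pi nrt}.
\]
The derivative of the left side is $(1+\D)Z(t,2)$, and that of the right side is
\[
\frac{\pi^2t^2}{30}-4\pi t\sum_{n,r\ge1}\frac{r^2q^{nr}}{n}=\frac{\pi t}{60}\,G(q).\qedhere
\]
\end{proof}

At $t=\sqrt{b/a}$ we have $m^2/t\pm n^2t=(am^2\pm bn^2)/\sqrt{ab}$, so the definition of $Z$ gives
\begin{equation}\label{E:ZL}
Z(t,s)=\biggl(\frac{\sqrt{ab}}{\pi}\biggr)^{s}\Gamma(s)L(\theta_{a,b},s),\qquad
\D Z(t,s)=\biggl(\frac{\sqrt{ab}}{\pi}\biggr)^{s}\Gamma(s+1)L(\phi_{a,b},s+1).
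\end{equation}
Compare $s=-1$ with $s=2$ in the second formula. For any linear combination $F$ of series $\phi_{a,b}$ with the same value $\ell=4ab$, we find
\begin{equation}\label{E:FE}
L(F,0)=0,\qquad L'(F,0)=\frac{\ell^{3/2}}{4\pi^3}L(F,3).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P:general}]
Let $\tau=it$, $t_0=\sqrt{M/N}$, and
\[
\Lambda(t,s)=Z(Nt,s)-Z(t,s),\qquad
V(t)=\frac1c\left(\frac{\eta_1}{\eta_N}\right)^{\frac{24}{N-1}}=\frac1{cq}\prod_{N\nmid n}(1-q^n)^{\frac{24}{N-1}}.
\]
Apply Lemma~\ref{L:Z}, and then \eqref{E:ZL} with $(a,b)=(1,NM)$ and $(N,M)$. Since $\D$ commutes with $t\mapsto Nt$, and $\Gamma$ has residues $1$ and $-1$ at $0$ and $-1$, we obtain at $t=t_0$
\begin{align}
\frac{N-1}{12}\log V(t_0)&=\Lambda(t_0,1)=\Lambda(t_0,0)=L'(\Theta_{N,M},0),\label{E:V}\\
\frac{\pi t_0}{60}\bigl(NG(q^N)-G(q)\bigr)&=(1+\D)\Lambda(t_0,2)=(1+\D)\Lambda(t_0,-1)\notag\\
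&=\frac{\pi}{\sqrt{NM}}\bigl(L'(\Phi_{N,M},0)-L'(\Theta_{N,M},-1)\bigr).\notag
\end{align}
In particular $V(t_0)=v$. As $t_0\sqrt{NM}=M$, it remains to check that $s_j=c(V+1)^2/V$ and that \eqref{E:Rogers} holds at $t_0$.

The formula for $s_3$ is immediate. Jacobi's quartic identity $\eta_2^{24}=\eta_1^8\eta_4^8(\eta_1^8+16\eta_4^8)$, squared, gives the formula for $s_2$. The same identity shows that $w^{-1}-16w=(\eta_1/\eta_2)^{12}$. Hence $(w^{-1}+16w)^2=64(V+1)$ when $N=2$, which gives the formula for $s_4$.

The product for $V$ increases with $t$, and $V(N^{-1/2})=1$ by \eqref{E:V} with $M=1$. Thus $s_j>k\ge k_j$ for all $t>t_0$. On $(k_j,\infty)$ the function $f_j$ is real analytic, because the term containing the parameter strictly dominates the rest of the polynomial on the torus. So \eqref{E:Rogers} extends from large $t$ to all $t>t_0$. It extends to $t_0$ because the Mahler measure of a nonzero polynomial of bounded degree is continuous in the coefficients \cite{BoydCont}.
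\end{proof}

We next identify the theta series. For fundamental discriminants $d\ge1$ and $D<0$, let $E_{d,D}$ be the Eisenstein series whose $n$th coefficient, for $n\ge1$, is $\sum_{r\mid n}\chi_d(n/r)\chi_D(r)$. Its constant term is $\frac12L(\chi_D,0)$ if $d=1$ and is $0$ otherwise, and
\[
L(E_{d,D},s)=L(\chi_d,s)L(\chi_D,s).
\]

\begin{lemma}\label{L:table}
Let $E(\tau)=E_{1,-4}(\tau)-3E_{1,-4}(2\tau)+2E_{1,-4}(4\tau)$. The identities in the first column below hold.
\[
\begin{array}{l|c|c|c|l}
\text{identity}&\text{weight }\kappa&\text{level }\ell&B&\text{both sides modulo }q^{B+1}\\ \hline
\Theta_{2,2}=E&1&16&2&q-2q^2\\
\Theta_{2,3}=E_{8,-3}&1&24&4&q-q^2-q^3+q^4\\
\Theta_{2,5}=E_{5,-8}&1&40&6&q-q^2+q^4-q^5\\
\Theta_{3,4}=E_{12,-4}&1&48&8&q-q^3-2q^7\\
\Theta_{2,9}=E_{24,-3}&1&72&12&q-q^2+q^4-q^8-2q^{11}\\
\phi_{1,2}=f&3&8&3&q-2q^2-2q^3\\
\phi_{1,3}=g&3&12&6&q-3q^3\\
\phi_{1,4}=h&3&16&6&q-6q^5
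\end{array}
\]
\end{lemma}

\begin{proof}
Both sides of each identity lie in $M_\kappa(\Gamma_0(\ell),\chi_{-\ell})$. Indeed, $\theta_{a,b}$ and $\phi_{a,b}$ have weights $1$ and $3$, level $4ab$ and character $\chi_{-4ab}$ \cite[Ch.~10]{Iwaniec}. The series $E_{d,D}$ has weight $1$, level $d|D|$ and character $\chi_d\chi_D$ \cite[\S4.8]{DS}. The eta products $f,g,h$ have weight $3$, levels $8,12,16$ and characters $\chi_{-8},\chi_{-3},\chi_{-4}$ \cite{DKM}. By the valence formula, a nonzero form in $M_\kappa(\Gamma_0(\ell),\chi_{-\ell})$ vanishes at $\infty$ to order at most $B=\frac{\kappa\ell}{12}\prod_{p\mid\ell}(1+\frac1p)$. The last column, which is read off from the definitions, shows that the difference of the two sides vanishes to higher order.
\end{proof}

\begin{lemma}\label{L:Phi}
We have
\begin{gather*}
\Phi_{4,1}=2h,\qquad\Phi_{2,2}=h,\qquad
\Phi_{3,2}=g_{24}^{(1)},\qquad\Phi_{2,3}=g_{24}^{(2)},\qquad\Phi_{2,5}=g_{40},\\
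\Phi_{4,3}=g_{48},\qquad\Phi_{3,4}=g(\tau)+8g(4\tau),\qquad
\Phi_{2,9}=f(\tau)+2f(3\tau)+27f(9\tau).
\end{gather*}
\end{lemma}

\begin{proof}
The first two identities follow from $\phi_{1,4}=h$ and $\phi_{b,a}=-\phi_{a,b}$.

For the next three, let $b\in\{3,5\}$, $\mathfrak p=(2,\sqrt{-2b})$ and $\psi(\mathfrak p)=\pm2$. The principal ideals of $\Z[\sqrt{-2b}]$ contribute $\phi_{1,2b}$ to $\sum\psi(\mathfrak a)q^{\mathrm N\mathfrak a}$. The other ideals are $\mathfrak a=\lambda\mathfrak p^{-1}$, with $\lambda=2m+n\sqrt{-2b}\ne0$ determined up to sign. They have $\mathrm N\mathfrak a=2m^2+bn^2$ and $\psi(\mathfrak a)=\pm\lambda^2/2$, so they contribute $\pm\phi_{2,b}$, as required.

Now let $S_{\alpha\beta}$ be the part of the sum $g=\phi_{1,3}$ with $(m,n)\equiv(\alpha,\beta)\pmod2$. Then
\[
\phi_{1,12}=S_{10}+S_{00},\qquad\phi_{4,3}=S_{01}+S_{00},\qquad S_{00}=4g(4\tau).
\]
The exponents in $S_{10}$ and $S_{01}$ are $1$ and $3$ modulo $4$, respectively, and those in $S_{00}$ and $S_{11}$ are even. With $P(x)=\prod_{n\ge1}(1-x^n)$, the product $g=qP(q^2)^3P(q^6)^3$ is odd in $q$, so $g=S_{10}+S_{01}$. Replacing $q$ by $iq$ and using $P(-x)=P(x^2)^3/(P(x)P(x^4))$ turns this into $g_{48}=S_{10}-S_{01}$. The formulas for $\Phi_{4,3}=\phi_{1,12}-\phi_{4,3}$ and $\Phi_{3,4}=\phi_{1,12}+\phi_{4,3}$ follow.

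Finally, $f=\phi_{1,2}=\frac12\sum\lambda^2q^{|\lambda|^2}$, where $\lambda=m+n\sqrt{-2}$ runs over $\Z[\sqrt{-2}]$. This lattice has four sublattices of index $3$. Those given by $3\mid n$ and by $3\mid m$ contribute $\phi_{1,18}+\phi_{9,2}=\Phi_{2,9}$. The other two are the ideals $(1\pm\sqrt{-2})$, which contribute $(1\pm\sqrt{-2})^2f(3\tau)$. A multiple of $3$ lies in all four sublattices and any other $\lambda$ lies in exactly one. Hence $\Phi_{2,9}-2f(3\tau)=f(\tau)+3\cdot9f(9\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
By Lemma~\ref{L:table}, each of the five series $\Theta$ listed there satisfies $L(\Theta,s)=A(s)L(\chi_D,s)$, where $A(0)=0$ and the other data are as follows.
\[
\begin{array}{c|c|c|c|c|c}
\Theta&A(s)&\exp A'(0)&A(-1)&D&L(\chi_D,0)\\ \hline
\Theta_{2,2}&(1-2^{-s})(1-2^{1-s})\zeta(s)&\sqrt2&-1/4&-4&1/2\\
\Theta_{2,3}&L(\chi_8,s)&1+\sqrt2&-1&-3&1/3\\
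\Theta_{2,5}&L(\chi_5,s)&(1+\sqrt5)/2&-2/5&-8&1\\
\Theta_{3,4}&L(\chi_{12},s)&2+\sqrt3&-2&-4&1/2\\
\Theta_{2,9}&L(\chi_{24},s)&5+2\sqrt6&-6&-3&1/3
\end{array}
\]
The first row uses $\zeta(0)=-\frac12$ and $\zeta(-1)=-\frac1{12}$. The other values at $0$ are given by Dirichlet's class number formula; the four real quadratic fields have class number one, so $\exp A'(0)$ is the fundamental unit. The other values at $-1$ are given by $L(\chi_d,-1)=-\frac1{2d}\sum_{a=1}^d\chi_d(a)a^2$. The functional equation for $\chi_D$ yields
\begin{equation}\label{E:FEchi}
L(\chi_D,-1)=0,\qquad L_D:=L'(\chi_D,-1)=\frac{|D|^{3/2}}{4\pi}L(\chi_D,2).
\end{equation}
Therefore
\[
L'(\Theta,0)=A'(0)L(\chi_D,0),\qquad L'(\Theta,-1)=A(-1)L_D.
\]
By \eqref{E:FE}, $L(f,s)$ and $L(g,s)$ vanish at $s=0$, so the dilations of $\tau$ in Lemma~\ref{L:Phi} do not change their derivatives there. We can now list all the quantities in Proposition~\ref{P:general}.
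{\small
\[
\begin{array}{c|c|c|c|c|c|c|c}
j&(N,M)&v&v+v^{-1}&k&\frac{60}{M(N^2-1)}&L'(\Phi_{N,M},0)&-L'(\Theta_{N,M},-1)\\ \hline
2&(4,1)&1&2&64&4&2L'(h,0)&0\\
2&(4,3)&(2+\sqrt3)^2&14&256&4/3&L'(g_{48},0)&2L_{-4}\\
3&(3,2)&(1+\sqrt2)^2&6&216&15/4&L'(g_{24}^{(1)},0)&L_{-3}\\
3&(3,4)&(2+\sqrt3)^3&52&1458&15/8&9L'(g,0)&2L_{-4}\\
4&(2,2)&8&65/8&648&10&L'(h,0)&\frac14L_{-4}\\
4&(2,3)&(1+\sqrt2)^4&34&2304&20/3&L'(g_{24}^{(2)},0)&L_{-3}\\
4&(2,5)&\bigl(\frac{1+\sqrt5}{2}\bigr)^{12}&322&20736&4&L'(g_{40},0)&\frac25L_{-8}\\
4&(2,9)&(5+2\sqrt6)^4&9602&614656&20/9&30L'(f,0)&6L_{-3}
\end{array}
\]}%
In every row $k\ge k_j$, so $f_j(k)$ is the sixth entry times the sum of the last two. These are the eight formulas in terms of $L'$-values.

By Lemmas~\ref{L:table} and~\ref{L:Phi}, equation \eqref{E:FE} applies to $f$, $g$, $h$, $g_{24}^{(1)}$, $g_{24}^{(2)}$, $g_{40}$, $g_{48}$ with $\ell=8,12,16,24,24,40,48$. The corresponding factors $\ell^{3/2}/4$ are $4\sqrt2$, $6\sqrt3$, $16$, $12\sqrt6$, $12\sqrt6$, $20\sqrt{10}$, $48\sqrt3$. Together with \eqref{E:FEchi}, they give the formulas in terms of $L$-values at $3$ and $2$.
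\end{proof}

\section{Conclusion}

Proposition~\ref{P:general} places no arithmetic condition on $M$. What distinguishes the eight cases is that $\Theta_{N,M}$ is zero or an Eisenstein series, and this one fact accounts for both the closed form of $k$ and the Dirichlet term in $f_j(k)$. Other pairs can be treated in the same way. For example, $(N,M)=(2,1)$ has $\Theta_{2,1}=0$ and $\Phi_{2,1}=2f$, so $f_4(256)=40L'(f,0)$, which is equivalent to an evaluation of Rogers \cite[Cor.~2.6]{Rogers}. We have considered only real parameters $k\ge k_j$, which is all that Theorem~\ref{T:Main} requires. For other parameters, the range in which Rogers' expansion computes the Mahler measure needs a separate study; see \cite{Zheng}.

\end{document}
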